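\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On minimal sets and dense leaves of strong foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Rodriguez Hertz and Ures proved that $usu$-accessibility forces the strong unstable foliation to have a unique minimal set and the strong stable foliation to have a dense leaf. We derive both conclusions from one inequality. We also give a direct proof of their application to Anosov diffeomorphisms of $\T^3$. It replaces accessibility theory by the intermediate value theorem, and it works on tori of any dimension when the center is one-dimensional and the linear part is irreducible.
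\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold $M$, with splitting $TM=E^s\oplus E^c\oplus E^u$ and strong foliations $\cW^s$ and $\cW^u$. A \emph{$usu$-path} is a concatenation of three arcs, its \emph{legs}, tangent to $E^u$, $E^s$ and $E^u$, in that order. One calls $f$ \emph{$usu$-accessible} if, for some constant $K$, any two points are the ends of a $usu$-path of length at most $K$. The main theorem of J.~Rodriguez Hertz and Ures \cite{ru} is the following.

\begin{theorem}\label{main}
If $f$ is $usu$-accessible, then
\begin{enumerate}
\item $\cW^u$ has exactly one minimal set;
\item $\cW^s$ has a dense leaf.
\end{enumerate}
\end{theorem}

The proof in \cite{ru} consists of two limiting arguments and a finite intersection argument. Here we observe instead that the lengths needed for the stable and for the unstable legs both satisfy $D\le\lambda D$ with $\lambda<1$, and so vanish. The idea of shortening legs with the dynamics belongs to \cite{ru}. Since the original proof is already short, the gain for this theorem is one of economy rather than of method.

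The method does change for the application that settled a conjecture of Gogolev, Maimon and Kolmogorov \cite{gmk}. Call an automorphism of $\T^d$ \emph{irreducible} if its only invariant rational subspaces are $0$ and $\R^d$.

\begin{theorem}\label{anosov}
Let $f$ be a $C^1$ partially hyperbolic Anosov diffeomorphism of $\T^d$, with $\dim E^c=1$ and with unstable bundle $E^c\oplus E^u$. If the linear part of $f$ is irreducible, then the strong unstable foliation $\cW^u$ has a dense leaf.
\end{theorem}

For $d=3$ irreducibility is automatic, because otherwise the linear part would have an eigenvalue $\pm1$. Thus Theorem \ref{anosov} contains \cite[Theorem 6.1]{ru}. The proof given there has two cases. The non-accessible case rests on a theorem of Ren, Gan and Zhang \cite{rgz}. The accessible case uses the existence of skew disks \cite{di,hhu}, a criterion for three-legged accessibility, and finally Theorem \ref{main}. Our proof needs none of these four results. Like the original, it starts from the conjugacy with the linear part.

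Two of its ingredients have precedents. The change of sign in Lemma \ref{slide} is a scalar form of the crossing of skew disks, which also underlies the $s$-transversality of Avila, Crovisier and Wilkinson \cite{acw}. Translations along a dense linear foliation have been used to study jointly integrable systems by Hammerlindl and Ures \cite[Section 6]{hu}, in \cite{rgz}, and by Gogolev and Shi \cite{gs}. The shortcut here is to obtain invariance under these translations directly from the absence of a dense leaf.

On $\T^3$, minimality of $\cW^u$ has since been announced for smoother Anosov diffeomorphisms (see \cite{acw}), and it holds $C^1$-generically by work of Crovisier and Potrie \cite{cp}. Those results are much deeper, and they do not cover every $C^1$ diffeomorphism.

\section{Preliminaries}

\subsection{Partial hyperbolicity}
The bundles $E^s$ and $E^u$ are nonzero and are tangent to $f$-invariant continuous foliations $\cW^s$ and $\cW^u$ with $C^1$ leaves. An arc tangent to one of these bundles lies in a leaf of the corresponding foliation \cite{hps}. The Riemannian metric is chosen so that, for some $\lambda<1$,
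\[
\|Tf|_{E^s}\|\le\lambda \qquad\text{and}\qquad \|Tf^{-1}|_{E^u}\|\le\lambda .
\]

\subsection{Foliations}
A \emph{minimal set} is a nonempty closed union of leaves that contains no smaller such set. We use two textbook facts about a continuous foliation of a closed manifold.

\begin{itemize}
\item[(F1)] There is a minimal set, and distinct minimal sets are disjoint.
\item[(F2)] If for any two nonempty open sets some leaf meets both, then there is a dense leaf.
\end{itemize}

In (F1), existence follows from compactness and Zorn's lemma, and disjointness from the definition. In (F2), the saturations of the members of a countable base are open and dense. By Baire's theorem they have a common point, and its leaf is dense.

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
For a $usu$-path $\gamma$, let $\ell^s(\gamma)$ be the length of its stable leg and $\ell^u(\gamma)$ the total length of its unstable legs. For $\sigma=s,u$ put
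\[
D^\sigma=\sup_{x,y\in M}\ \inf\{\ell^\sigma(\gamma):\ \gamma \text{ is a $usu$-path from $x$ to $y$}\}\ \le K .
\]
The maps $f$ and $f^{-1}$ permute the pairs of points and preserve $usu$-paths, and one of them multiplies $\ell^\sigma$ by at most $\lambda$. Hence
\[
D^\sigma\le\lambda D^\sigma,\qquad\text{that is,}\qquad D^\sigma=0 .
\]

Since $D^s=0$, any two leaves of $\cW^u$ are at distance zero. So they cannot lie in disjoint compact sets, and (F1) gives (1).

Since $D^u=0$, points of two open sets $U$ and $V$ can be joined by a $usu$-path whose first leg lies in $U$ and whose last leg lies in $V$. Its stable leg meets both sets, and (F2) gives (2).
\end{proof}

\section{Anosov diffeomorphisms}

Let $f$ be as in Theorem \ref{anosov}. By Franks and Manning \cite{fr,ma}, the linear part $A$ of an Anosov diffeomorphism of a torus is hyperbolic, and there is a homeomorphism $h$ with $h\circ f=A\circ h$. Let $S,P\subset\R^d$ be the stable and unstable subspaces of $A$. A conjugacy carries local unstable manifolds to local unstable manifolds. Therefore $\cF=h(\cW^u)$ is an $A$-invariant continuous foliation, each of whose leaves lies in a translate of $P$. It suffices to find a dense leaf of $\cF$.

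\subsection{Density}
Irreducibility enters only through the following well-known fact.

\begin{lemma}\label{group}
Every nontrivial connected $A$-invariant subgroup of $\T^d$ is dense. In particular, $S$ and $P$ have dense images in $\T^d$.
\end{lemma}

\begin{proof}
The closure of the subgroup is a subtorus. Its tangent space is nonzero, rational and $A$-invariant, so it equals $\R^d$.
\end{proof}

\subsection{A local coordinate}
We identify each small open ball $B\subset\T^d$ with a ball of $\R^d$, and call the sets $B\cap(x+P)$, taken in $\R^d$, its \emph{slices}. As $\dim E^c=1$, the plaques of $\cF$ in a slice can be labelled by one real number. More precisely, $\T^d$ is covered by small balls $B$, each contained in a foliation box of $\cF$ and carrying a continuous function $g:B\to\R$ such that
\begin{itemize}
\item[(i)] two points of a slice lie in the same plaque if and only if $g$ takes the same value at them;
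\item[(ii)] the restriction of $g$ to a slice has no local maximum.
\end{itemize}

To construct $g$ near $h(p)$, take a small smooth disk $\Sigma$ tangent at $p$ to $E^s\oplus E^c$, and let $\pi$ be the projection onto $\Sigma$ along the plaques of $\cW^u$. A nearby local unstable manifold $W$ of $f$ is tangent to $E^c\oplus E^u$, so it meets $\Sigma$ in a $C^1$ arc almost parallel to $E^c_p$. Since $W$ is foliated by plaques of $\cW^u$, near $p$ the projection $\pi$ is an open map from $W$ to that arc. If $\Sigma$ is small, a smooth function $c:\Sigma\to\R$ with $dc(E^c_p)\ne0$ is strictly monotone on all these arcs. Then $g=c\circ\pi\circ h^{-1}$ satisfies (i) and (ii) on a small ball about $h(p)$.

\subsection{Translating the leaves}

\begin{lemma}\label{slide}
Suppose that $\cF$ has no dense leaf. Let $x,y$ lie in one slice of $B$, and let $v\in S$ satisfy $x+v,\,y+v\in B$. If $g(x)=g(y)$, then $g(x+v)=g(y+v)$.
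\end{lemma}

\begin{proof}
Otherwise we may assume, by symmetry, that $g(x+v)<g(y+v)$. By (ii), we can move $x$ slightly in its slice so that $g(x)>g(y)$, while keeping the previous inequality. Hence the slice contains nonempty relatively open sets $X$ and $Y$ with
\[
g(a)>g(b),\qquad g(a+v)<g(b+v)\qquad\text{for all } a\in X,\ b\in Y .
\]
For each such pair, the intermediate value theorem gives $t\in(0,1)$ with $g(a+tv)=g(b+tv)$. The points $a+tv$ and $b+tv$ lie in one slice. By (i), some leaf meets both segments $I_a=a+[0,1]v$ and $I_b=b+[0,1]v$.

Let $U,V\subset\T^d$ be nonempty open sets, and choose $\e>0$ so that each contains a ball of radius $2\e$. By Lemma \ref{group}, some ball of $P$ has $\e$-dense image in $\T^d$. For large $n$, both $A^nX$ and $A^nY$ contain translates of that image, and $|A^nv|<\e$. We can therefore pick $a\in X$ and $b\in Y$ with $A^nI_a\subset U$ and $A^nI_b\subset V$. Since $\cF$ is $A$-invariant, some leaf meets both $U$ and $V$. By (F2) there is a dense leaf, contrary to the hypothesis.
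\end{proof}

\begin{proof}[Proof of Theorem \ref{anosov}]
Suppose that $\cF$ has no dense leaf. Call a path $\gamma:[0,1]\to\T^d$ \emph{leafwise} if it is locally contained in plaques of $\cF$. Such a path is also locally contained in slices. Let
\[
G=\{v\in\T^d:\ \gamma+v \text{ is leafwise for every leafwise path }\gamma\}.
\]
This set is stable under addition. It is also closed: being leafwise means having locally constant transverse coordinates in foliation boxes, and this passes to uniform limits.

Let $\delta$ be a Lebesgue number of the cover by the balls $B$, and let $v\in S$ with $|v|<\delta/2$. A leafwise path can be cut into pieces of diameter less than $\delta/2$. Each piece lies in some $B$ together with its translate by $v$, and by Lemma \ref{slide} and (i) the translate lies in a plaque. So $G$ contains all small vectors of $S$, and hence the whole image of $S$. That image is dense, so $G=\T^d$.

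Thus every translation permutes the leaves of $\cF$. In particular, the leaf $H$ through $0$ satisfies $H-x=H$ for all $x\in H$, so it is a subgroup. It is nontrivial, connected and $A$-invariant. By Lemma \ref{group} it is dense, a contradiction.
\end{proof}

\end{document}
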